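# Reducible Fermi surfaces of multi-layer quantum graphs: a proof from the Leibniz formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher, Li and Shipman proved that the dispersion functions of two types of periodic multi-layer quantum graphs are polynomials in one composite Floquet variable, so that their Fermi surfaces are reducible. We read both results off the expansion of a determinant over permutations. For the first type, a cycle cannot visit a vertex twice. For the second, a cycle goes up as often as it goes down. The proof uses no surgery lemma, induction or matrix inversion. It also gives the leading coefficient and treats AA, AB, ABC and mixed stackings of graphene at once.

## 1. Previous work and what is new

The Fermi surface of a periodic quantum graph at energy $\lambda$ is the zero set of a Laurent polynomial $z\mapsto D(z,\lambda)$, the dispersion function. Shipman [7, §6] found bilayer graphs for which $D$ is a quadratic polynomial in a single Laurent polynomial $\zeta$.

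Fisher, Li and Shipman [1] proved the general theorem. For two types of $n$-layer graphs with arbitrary finite connectors, $D=P(\zeta)$, and $\deg P$ is the sum of the degrees of the layers. Factoring $P$ splits the Fermi surface into level sets of $\zeta$. The survey [8, §4.3.8] describes this mechanism and cites [1] for it. I know of no later simplification of the proof.

That proof has three separate parts. (All references to [1] are to its arXiv version.)

- Type 1 uses a determinant identity for joining two graphs (Lemma 5), followed by an induction with two auxiliary multi-layer graphs at each step (Theorems 7 and 9).
- Type 2 inverts one block of the matrix and takes a Schur complement (Theorem 10). The degree is stated without computing the leading coefficient.
- ABC and mixed stackings are treated by iterating both theorems, with multi-layer graphs serving as layers (§§3.2, 5.5, 5.6). The details for ABC are left to the reader.

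**What is new** is a direct proof that replaces all three parts by two observations about the cycles of a permutation. For type 1, it treats all $n$ layers with the work needed to prove the joining identity alone. For type 2, one count gives both the polynomial and its degree, for a larger class that contains all the stackings above. We also obtain one formula for the leading coefficient in both types and show that it is not identically zero.

The whole proof is in §3. Section 4 draws the consequences. Section 5 shows that two qualifications, omitted from the statements in [1], cannot be dropped.

The ingredients are classical. The cycle form of the Leibniz formula appears in Harary [3]. Formula (4) below is a weighted form of the rooted-product formula of Godsil and McKay [2], whose one-vertex case goes back to Schwenk [6]. Jang, Hwang, MacDonald and Min [4] used the heights of §4 to remove the momentum angle from the Dirac model of stacked graphene. None of these results, and no lemma of [1], is assumed.

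## 2. Setting and theorem

### The dispersion function

Let $\mathbb Z^d$ act freely on a metric graph $\Gamma$, with finitely many orbits of vertices and edges. Each edge $e=[0,L_e]$ carries the operator $-d^2/dx^2+q_e$, with $q_e\in L^2$ real. Each vertex carries either the Dirichlet condition, or continuity together with the Robin condition $\sum_e f_e'(v)=\alpha_vf(v)$. Here $\alpha_v$ is real and the derivatives point away from $v$. All data are periodic.

Let $c_e,s_e$ be the values at $L_e$ of the solutions of $-f''+q_ef=\lambda f$ with initial data $(1,0)$ and $(0,1)$. Let $s_e'$ be the $x$-derivative of the second solution at $L_e$. These are entire functions of $\lambda$. The zeros of $s_e$ are the Dirichlet eigenvalues of $e$, so they are real.

Choose one vertex in each orbit. The *spectral matrix*, indexed by the chosen non-Dirichlet vertices, is

$$
M(z,\lambda)=-\operatorname{diag}(\alpha_v)+\sum_e\frac{z^\gamma E_{uv}+z^{-\gamma}E_{vu}-c_eE_{uu}-s_e'E_{vv}}{s_e}.
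$$

The sum has one edge from each orbit, running from $u$ to the translate of $v$ by $\gamma\in\mathbb Z^d$. The $E_{uv}$ are matrix units, and those with a Dirichlet index are omitted. When no $s_e(\lambda)$ vanishes, vertex values extend uniquely to solutions on the edges. The equation $Mf=0$ then expresses the Robin conditions for a solution with $f(\gamma x)=z^\gamma f(x)$.

The *dispersion function* is $D=\det M$. It lies in $R=K[z_1^{\pm1},\dots,z_d^{\pm1}]$, where $K$ is the field of meromorphic functions of $\lambda$. (In [1], an edge with two Dirichlet ends contributes an extra factor $s_e\in K$. This affects neither polynomiality in $\zeta$ nor degrees.)

Imposing the Dirichlet condition on a vertex orbit deletes its row and column. Changing the chosen vertices conjugates $M$ by a diagonal matrix, which preserves all principal minors.

### Multi-layer graphs

Take $n$ disjoint periodic quantum graphs, the *layers*, with spectral matrices $A_1,\dots,A_n$. Take a finite, possibly disconnected quantum graph, the *connector*, with spectral matrix $B$ over $K$. Glue in one copy of the connector per period by identifying some of its vertices with chosen vertices of the layers, adding the Robin parameters. With each summand padded by zeros,

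$$
M=B+A_1+\dots+A_n. \tag{1}
$$

**Type 1.** Layer $j$ shares exactly one vertex $v_j$ with the connector, and the $v_j$ are distinct. Write $A_j^\circ$ for $A_j$ with row and column $v_j$ deleted. We require that, for some $\zeta\in R$,

$$
\det A_j=p_j(\zeta),\qquad \det A_j^\circ=p_j^\circ(\zeta),\qquad p_j,\,p_j^\circ\in K[t].
$$

For the degree formula we also assume:

$$
\text{for each } j,\quad p_j^\circ \text{ is constant}\quad\text{or}\quad \deg p_j^\circ<\deg p_j. \tag{$*$}
$$

The proof in [1] assumes that the layers are *separable*: cutting layer $j$ at the orbit of $v_j$ leaves only compact pieces. Then $A_j^\circ$ is independent of $z$ for a suitable choice of vertices, so $(*)$ holds.

**Type 2.** Layer $j$ has two vertices per period, a red one $r_j$ and a green one $g_j$. These $2n$ vertices remain distinct after gluing, and

$$
A_j=\begin{pmatrix}a_j&w\\ \tilde w&b_j\end{pmatrix},\qquad a_j,b_j\in K,\qquad \tilde w(z,\lambda)=w(z^{-1},\lambda),
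$$

with the same $w\in R$ for all $j$. We require an integer *height* $h$ on the vertices of one period such that $h(g_j)=h(r_j)+1$ and each connector edge joins vertices of equal height. Put $\zeta=w\tilde w$ and $p_j(t)=a_jb_j-t$, so that again $\det A_j=p_j(\zeta)$.

Type 2 in [1] is the case of two heights: $h=0$ on a connector joining the red vertices, and $h=1$ on another joining the green vertices. There the layers are copies of one bipartite graph, and corresponding edges have the same Dirichlet eigenvalues $\nu_k$. This gives a common $w$, because $w$ is a sum of terms $z^\gamma/s_e$ and
$s_e(\lambda)=L_e\prod_{k\ge1}(\nu_k-\lambda)(L_e/k\pi)^2$ [5, Ch. 2, Theorem 5].

For either type, let $J$ be the set of $j$ with $p_j$ nonconstant. Let $M_0$ be $M$ with all vertices of the layers $j\in J$ deleted. When $J$ contains every layer, $M_0$ is just the matrix of the connector with Dirichlet conditions where it meets the layers. An empty determinant is $1$, and $\operatorname{lc}$ denotes the leading coefficient.

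> **Theorem.** For a graph of type 1 or type 2, $D=P(\zeta)$ with $P\in K[t]$. For type 2, and for type 1 under $(*)$,
> $$
> \deg P=\sum_{j=1}^n\deg p_j,\qquad \operatorname{lc}P=\det M_0\prod_{j\in J}\operatorname{lc}p_j. \tag{2}
> $$

## 3. Proof

For each nonzero entry $X_{uv}$ of each summand $X$ in (1), draw an arc $u\to v$ of weight $X_{uv}$. Keep loops and parallel arcs. A *cover* is a set of vertex-disjoint simple directed cycles that together contain every vertex. Give a cycle of length $\ell$ the weight $(-1)^{\ell-1}$ times the product of its arc weights. The Leibniz formula, multiplied out and with each permutation written in cycles, reads

$$
\det M=\sum_{\text{covers}}\ \prod_{\text{cycles }C\text{ of the cover}}\operatorname{weight}(C). \tag{3}
$$

The same formula holds for each summand and each principal submatrix. Put $N=\sum_j\deg p_j$.

**Type 1.** The arcs of $A_j$ meet the other arcs only at $v_j$. A cycle using both kinds would visit $v_j$ twice. So *every cycle stays within one summand*.

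Given a cover, let $S$ be the set of $j$ for which the cycle through $v_j$ belongs to $A_j$. Let $B_S$ be $B$ with the vertices $v_j$, $j\in S$, deleted. A cover with a given $S$ consists of independent covers of $B_S$, of $A_j$ for $j\in S$, and of $A_j^\circ$ for $j\notin S$. Hence $D=P(\zeta)$, where

$$
P=\sum_{S\subseteq\{1,\dots,n\}}\det B_S\,\prod_{j\in S}p_j\,\prod_{j\notin S}p_j^\circ. \tag{4}
$$

Under $(*)$, every term has degree at most $N$, and only terms with $S\supseteq J$ can reach degree $N$. These terms have the common factor $\prod_{j\in J}p_j$. The remaining sum is constant in $t$, and it is formula (4) for $M_0=B_J+\sum_{j\notin J}A_j$. So the coefficient of $t^N$ is the one in (2).

**Type 2.** The arcs $r_j\to g_j$ raise the height by one and have weight $w$. The arcs $g_j\to r_j$ lower it by one and have weight $\tilde w$. All other arcs preserve the height and have weights in $K$.

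*Every cycle goes up as often as it goes down.* A cover with $k$ upward arcs therefore contributes an element of $K$ times $w^k\tilde w^k=\zeta^k$. There are only $n$ upward arcs, so $D=P(\zeta)$ with $\deg P\le n=N$.

A cover has $k=n$ exactly when it contains all $n$ cycles $r_j\to g_j\to r_j$. Each has weight $-\zeta$, and the rest is an arbitrary cover of $M_0$. So the coefficient of $t^n$ is $(-1)^n\det M_0$, as in (2).

**The coefficient is nonzero.** Take $z=(1,\dots,1)$ and $\lambda\notin\mathbb R$. A nonzero null vector of $M_0$ would extend to an eigenfunction on the compact graph $\Gamma/\mathbb Z^d$, with Dirichlet conditions at the deleted vertices. That operator is self-adjoint and has no nonreal eigenvalue. Hence $\det M_0\not\equiv0$. ∎

## 4. Consequences

Assume from now on that $\zeta$ depends on $z$; otherwise $D$ does not.

**Reducibility.** At any energy where the coefficients of $\zeta$ and $P$ are finite, factoring the one-variable polynomial $P(t,\lambda)$ gives

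$$
D(z,\lambda)=a\prod_{i=1}^k\bigl(\zeta(z,\lambda)-\mu_i\bigr),\qquad a,\mu_i\in\mathbb C,\quad k\le\deg P. \tag{5}
$$

Outside the discrete zero set of $\operatorname{lc}P$, we have $a\neq0$ and $k=\deg P$. The Fermi surface is then the union of the $\deg P$ level sets $\zeta=\mu_i$, counted with multiplicity. These are the components in Theorems 9 and 10 of [1].

For type 2, formula (2) identifies the exceptional energies. Apart from the zeros of the $s_e$, they are exactly the eigenvalues of the connector with Dirichlet conditions where it meets the layers.

**Poles.** The factorization persists at every remaining energy $\lambda_0$. Let $\varphi\in K$ be any nonzero factor that makes $\varphi D$ finite at $\lambda_0$. (In [1], such a factor comes from subdividing edges.) Let $\zeta_0\in K$ be the constant term of $\zeta$. Choose $m\in\mathbb Z$ so that $\eta=(\lambda-\lambda_0)^m(\zeta-\zeta_0)$ is finite and not identically zero at $\lambda_0$. Then $\eta(\cdot,\lambda_0)$ is nonconstant.

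By the theorem, $\varphi D=Q(\eta)$ with $Q\in K[t]$ and $\deg Q=\deg P$. If $Q$ had a pole at $\lambda_0$, its most singular part would be a nonzero polynomial vanishing at the infinitely many values of $\eta(\cdot,\lambda_0)$. So $Q$ is finite there, and (5) holds at $\lambda_0$ with $\varphi D,\eta$ in place of $D,\zeta$.

**Stacked graphene.** A graphene sheet has a matrix of the form required in type 2, with $w=1/s_0+z_1/s_1+z_2/s_2$. As in [1], let corresponding edges of all sheets have the same Dirichlet spectrum, so that $w$ is common to all sheets.

Choose the period of each sheet so that its edges to the previous sheet stay within the period. Set $h(r_1)=0$ and $h(g_j)=h(r_j)+1$. The remaining heights are as follows.

| Sheets $j$ and $j+1$ | Connecting edges | $h(r_{j+1})-h(r_j)$ |
|---|---|---|
| aligned | $r_jr_{j+1}$ and $g_jg_{j+1}$ | $0$ |
| shifted one way | $g_jr_{j+1}$ | $+1$ |
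| shifted the other way | $r_jg_{j+1}$ | $-1$ |

Every connecting edge joins vertices of equal height. Thus every stacking word in A, B, C gives a graph of type 2 in our sense. For $n$ sheets, $D$ is a polynomial of degree exactly $n$ in $w\tilde w$, whatever the connecting potentials and Robin parameters.

**Other models.** The two counting arguments use only the form of the matrices. They apply unchanged to the decorated edges of [1, §4.2] and to discrete periodic operators.

## 5. Why the two qualifications are needed

The statements in [1] give the number of components at every energy, and give the degree formula without $(*)$. Read literally, both claims are too strong. In the following examples all edges have length $1$ and potential $0$, so $c=s'=\cos\sqrt\lambda$ and $s=\sin\sqrt\lambda/\sqrt\lambda$.

**The number of factors can drop at an isolated energy.** Take two graphene sheets with Robin parameter $\alpha$ at every vertex. Join them by a two-edge path from $v_1$ to $v_2$ whose own Robin parameters are zero. This is a type-1 graph with separable layers and $\deg P=2$.

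At $\lambda=\pi^2/4$ we have $c=0$ and $s\ne0$, so

$$
p_j=\alpha^2-t,\qquad p_j^\circ=-\alpha,
$$

$$
\det B=\det B_{\{1,2\}}=0,\qquad \det B_{\{1\}}=\det B_{\{2\}}=-s^{-2}.
$$

By (4), $D=2\alpha s^{-2}(\alpha^2-\zeta)$. So (5) has only one factor if $\alpha\neq0$, and $D$ vanishes for all $z$ if $\alpha=0$.

**The degree formula can fail without $(*)$.** Let $d=1$ and $\zeta=z+z^{-1}$. Take the 4-regular periodic graph with zero Robin parameters and Floquet adjacency matrix

$$
H=\begin{pmatrix}
\zeta&z&0&z^{-1}\\
z^{-1}&0&z&\zeta\\
0&z^{-1}&\zeta&z\\
z&\zeta&z^{-1}&0
\end{pmatrix}.
$$

Its spectral matrix is $A_1=(H-xI)/s$ with $x=4c$. With $v_1$ the first vertex, expansion gives

$$
s^4\det A_1=(x^2-4)(x^2-2x\zeta),\qquad
s^3\det A_1^\circ=x\zeta^2+(x^2-2)\zeta-x^3+2x.
$$

So $\deg p_1=1$ and $\deg p_1^\circ=2$. Attach one edge at $v_1$ as the connector, with zero Robin parameters. Then $\det B=(c^2-1)/s^2=-\lambda$, and (4) gives $P=-\lambda p_1^\circ-(c/s)p_1$. This has degree $2$, although $\deg p_1=1$.
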